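# Bernstein's inequality for rational functions with unrestricted poles, and its exact remainder on analytic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotically sharp Bernstein inequality for rational functions is known on a single $C^2$ Jordan curve or arc, for poles at a fixed positive distance from it. We prove it with no restriction on the poles, on every compact set that is a Dini-smooth arc near the point considered. For $C^{1+\alpha}$ arcs we bound the remainder, with the optimal order when $\alpha\ne1$. On analytic curves, with poles in a fixed compact set off the curve, we determine the best constant up to an exponentially small error.

## 1. Introduction

Let $K\subset\mathbb C$ be compact. Suppose that near $z_0\in K$ the set $K$ coincides with a simple $C^1$ arc having $z_0$ as an inner point. Let $\gamma$ be the arclength parametrization of this arc. The arc is *Dini-smooth* if the modulus of continuity $\omega$ of $\gamma'$ satisfies $\int_0^1\omega(y)\,dy/y<\infty$. It is of class $C^{1+\alpha}$ if $\gamma'$ is Hölder of order $\alpha$ (for $0<\alpha\le1$), or $\gamma''$ is Hölder of order $\alpha-1$ (for $1<\alpha<2$). Thus $\alpha=1$ covers $C^2$ arcs.

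Let $g(\cdot,a)$ be the Green function of the component of $\widehat{\mathbb C}\setminus K$ containing $a$, extended by zero. Let $\mathbf n_\pm$ be the left and right unit normals at $z_0$. For a finite multiset $A\subset\widehat{\mathbb C}\setminus K$ put
$$M_\pm=\sum_{a\in A}\frac{\partial g(z_0,a)}{\partial \mathbf n_\pm},\qquad M=\max(M_+,M_-).$$
Let $\mathcal B(A)$ be the least constant such that
$$|R'(z_0)|\le \mathcal B(A)\,\|R\|_K$$
for all rational $R$ whose poles, counted with multiplicity, belong to $A$.

### Previous results

On a circle, Borwein and Erdélyi [BE] proved $\mathcal B(A)\le M$. For subsets of a line or circle, see Lukashov [L]. For other sets the known estimates have the form
$$\mathcal B(A)\le(1+o(1))M\qquad (n=\#A\to\infty).\tag{1}$$
Nagy and Totik [NT] proved (1) for polynomials on finite unions of $C^2$ Jordan curves. Kalmykov and Nagy [KN2] proved it on one analytic curve or arc, for $A$ in a fixed compact set $Z\subset\widehat{\mathbb C}\setminus K$.

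The strongest result I know is that of Kalmykov, Nagy and Totik [KNT1]. It gives (1) on one $C^2$ curve or arc, again for $A\subset Z$, and with no rate. Their survey [KNT2, §5.2] conjectures (1) for polynomials on unions of smooth arcs and curves.

### New results

Put
$$E_\alpha(M)=\begin{cases}(1+M)^{1-\alpha},&0<\alpha<1,\\ \log(e+M),&\alpha=1,\\ 1,&1<\alpha<2.\end{cases}$$

**Theorem 1.** *Let $K$ and $z_0$ be as above, and let $A\subset\widehat{\mathbb C}\setminus K$ be any finite multiset.*

*(a) If the arc is Dini-smooth, then $\mathcal B(A)\le(1+\varepsilon)M+C_\varepsilon$ for every $\varepsilon>0$.*

*(b) If the arc is of class $C^{1+\alpha}$, then $\mathcal B(A)\le M+CE_\alpha(M)$.*

*The constants are independent of $A$ and of the part of $K$ outside a fixed neighbourhood of $z_0$.*

The poles may approach $K$, and $z_0$ itself, at any speed. In the setting of [KNT1] one has $M\asymp n$, so the $o(1)$ in (1) becomes $O(\log n/n)$. In the setting of [KN2] it becomes $O(1/n)$.

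Taking all poles at infinity proves the conjecture of [KNT2]. For systems of $C^2$ arcs, the leading term is then sharp by [KN1, Theorem 2].

Now let $K=\Gamma$ be an analytic Jordan curve, with complementary domains $\Omega_\pm$ on its left and right. Let $\psi_\pm$ map $\Omega_\pm$ conformally onto a half-plane, with $|(z-z_0)\psi_\pm(z)|\to1$ as $z\to z_0$. For $0\le\lambda\le1$ define
$$k_\pm=\frac{|\psi_\pm'|}{\pi},\qquad k_\lambda=\lambda k_++(1-\lambda)k_-,\qquad J_\pm(\lambda)=\int_\Gamma k_\pm\log\frac{k_\pm}{k_\lambda}\,|dz|.$$
We shall see that the integrands are bounded. Put $J(\lambda)=\lambda J_+(\lambda)+(1-\lambda)J_-(\lambda)$. This function depends only on $\Gamma$ and $z_0$.

**Theorem 2.** *Let $\Gamma$ be an analytic Jordan curve and let $Z\subset\widehat{\mathbb C}\setminus\Gamma$ be compact. There is $q<1$ such that, uniformly for multisets $A\subset Z$ with $n$ elements,*
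$$\mathcal B(A)=\max_{0\le\lambda\le1}\big[\lambda M_++(1-\lambda)M_-+J(\lambda)\big]+O(q^n).\tag{2}$$
*In particular:*

*(a) If $M_+-M_-\ge J_-(1)$ or $M_--M_+\ge J_+(0)$, then $\mathcal B(A)=M+O(q^n)$. This applies to polynomials of large degree.*

*(b) If $M_+=M_-$, then $\mathcal B(A)=M+\max J+O(q^n)$. Moreover $\max J>0$ unless $\Gamma$ is a circle.*

Case (b) occurs on every curve. The normal derivative of $g(\cdot,a)$ at $z_0$ takes all positive values as $a$ ranges over either $\Omega_+$ or $\Omega_-$, so one may use two poles with equal normal derivatives and equal multiplicities. Thus on an analytic curve other than a circle, the remainder $O(1)$ in Theorem 1 cannot be replaced by $o(1)$.

**Theorem 3.** *(a) On a $C^{1+\alpha}$ Jordan curve, $\mathcal B(A)/M\to1$ as $M\to\infty$, uniformly over all $A$.*

*(b) For $0<\alpha<1$ there are a $C^{1+\alpha}$ Jordan curve, a point $z_0$ on it, $c>0$, and sets $A$ with $M\to\infty$ and $\mathcal B(A)\ge M+cM^{1-\alpha}$.*

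The sharpness theorem in [KNT1] requires $A\subset Z$ and allows $o(n)$ additional poles. Part (a) needs neither. I do not know whether the logarithm in $E_1$ is necessary.

### Method

We construct a version of M. Riesz's interpolation formula directly on the arc. We use pseudoanalytic extension in the sense of Dyn'kin [D] and the exponential correction from the Bers–Vekua similarity principle. For Theorem 1(a) we average over a phase, as in the theory of Aleksandrov–Clark measures.

Two recent papers contain related ideas. Tao [T] proves a local Bernstein inequality with a remainder for holomorphic functions that are real on a segment. The weights in Section 4 are analogous to those used by Buchecker, Eichinger, Rubin and Wennman [BERW] for Chebyshev polynomials on an arc, where an entropy integral also appears.

Throughout, we normalize $z_0=\gamma(0)=0$ and $\gamma'(0)=1$. Double integrals are with respect to area. Constants $c,C$ do not depend on $A$, $R$, or the auxiliary parameters $r,\theta,\delta,\lambda$.

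## 2. Preliminaries

In the Dini case, $\omega$ is the modulus of continuity of $\gamma'$. In the $C^{1+\alpha}$ case put $\omega(y)=y^\alpha$ and $E=E_\alpha$. In both cases $\gamma'$ is within $C\omega(y)$ of an affine function on each interval of length $2y$. Set
$$I(N)=\int_0^1\frac{\omega(y)}{y}\min(N,1/y)\,dy .$$
Dominated convergence gives $I(N)=o(N)$. In the $C^{1+\alpha}$ case, $I(N)\le CE(N)$.

### Reflection in the arc

Choose a complex-valued $\kappa\in C_c^\infty(-1,1)$ with $\int t^j\kappa(t)\,dt=i^j$ for $j=0,1,2$. Near $0$ define
$$\Psi(x+iy)=\int\gamma(x+yt)\kappa(t)\,dt .$$
Then $\Psi$ is $C^1$, $\Psi(x)=\gamma(x)$, and $D\Psi(0)$ is the identity. Also
$$2\bar\partial\Psi=\int\gamma'(x+yt)(1+it)\kappa(t)\,dt=O(\omega(|y|)),$$
because $(1+it)\kappa(t)$ annihilates affine functions.

From now on $x,y$ denote the coordinates defined by $z=\Psi(x+iy)$. Put
$$Q_r=\{|x|,|y|<r\},\qquad z^*=\Psi(x-iy),\qquad \nu(z)=\omega(|y|)/|y|.$$
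Let $U=Q_{2r_0}$, with $r_0<1$ small and fixed. Let $U_+,U_-,U_0$ be its parts where $y>0$, $y<0$, $y=0$. The chain rule gives
$$|\bar\partial\Psi^{-1}|+|\partial z^*|\le C\omega(|y|).\tag{3}$$

Fix Dini-smooth Jordan domains $D_\pm$, disjoint from $K$, on the two sides of the arc, whose boundaries contain a subarc around $0$. A conformal map of the disc onto such a domain is $C^1$ up to the boundary, with nonvanishing derivative [P, Theorem 3.5]. Hence there are conformal maps $\phi_\pm$ of $D_\pm$ onto the upper half-plane with $\phi_\pm(0)=0$ and $\phi_\pm'(0)=\pm1$. For small $r_0$ we have $U_\pm\subset D_\pm$, and on $U_\pm$
$$|\phi_\pm'|\asymp1,\qquad \operatorname{Im}\phi_\pm\asymp|y|,\qquad |\phi_\pm(z)|\asymp|z|\asymp|z^*|.$$

If $b$ is holomorphic in $D_\pm$ and $|b|\le1$, then (3) and the Schwarz–Pick lemma give, for $z\in U_\mp$,
$$\big|\bar\partial\,\overline{b(z^*)}\big|\le C\omega(|y|)|b'(z^*)|\le C\nu(z)\big(1-|b(z^*)|^2\big).\tag{4}$$
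Call such a $b$ *admissible* if $|b|\to1$ at $U_0$. Then $b\circ\phi_\pm^{-1}$ continues across a real interval by Schwarz reflection, so $b$ is $C^1$ up to $U_0$.

**Lemma 4.** *If $b$ is admissible in $D_\pm$, $b(0)=1$ and $|b'(0)|\le N$, then*
$$\iint_{U_\pm}\frac{\nu\,\operatorname{Re}(1-b)}{|z|^2}\le CI(N).$$

*Proof.* We may assume $b$ is nonconstant. Let $S=b\circ\phi_\pm^{-1}$. Julia's lemma gives
$$|1-S(i\eta)|^2\le\tfrac12N\eta\,(1-|S(i\eta)|^2),$$
so $|1-S(i\eta)|\le\min(N\eta,2)$. By the Poisson formula,
$$\int_{\mathbb R}\frac{\operatorname{Re}(1-S(\xi+i\eta))}{\xi^2+\eta^2}\,d\xi=\frac\pi\eta\operatorname{Re}(1-S(2i\eta))\le2\pi\min(N,1/\eta).$$
In the coordinates $\xi+i\eta=\phi_\pm(z)$ we have $\nu\le C\omega(C\eta)/\eta$, and $C\eta\le1$ if $r_0$ is small. Integrating in $\eta$ finishes the proof. ∎

**Lemma 5.** *In the $C^{1+\alpha}$ case, suppose $|\mu|\le C_0\nu$ on $U$ and $\mu(\zeta)=O(|\zeta|^\alpha)$ as $\zeta\to0$. Put*
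$$v(z)=\frac z\pi\iint_U\frac{\mu(\zeta)}{\zeta(z-\zeta)} .$$
*Then $\bar\partial v=\mu$ and $|v(z)|\le CC_0|z|E(1/|z|)$ in $U$. The complex derivative $v'(0)$ exists and equals $-\frac1\pi\iint_U\mu/\zeta^2$.*

*Proof.* Up to an additive constant, $v$ is the Cauchy transform of $\mu$, so $\bar\partial v=\mu$. For $\alpha\le1$, every disc of radius $\rho$ satisfies
$$\iint_{U\cap\{|\zeta-w|<\rho\}}\nu\le C\rho^{1+\alpha}.\tag{5}$$
Use the bounds
$$\frac1{|\zeta||z-\zeta|}\le\begin{cases}|z|^{-1}\big(|\zeta|^{-1}+|z-\zeta|^{-1}\big),&|\zeta|\le2|z|,\\ 2|\zeta|^{-2},&|\zeta|>2|z|.\end{cases}$$
By (5) and dyadic summation, the two regions contribute at most $CC_0|z|^{\alpha-1}$ and $CC_0E(1/|z|)$ to the integral. For $\alpha>1$ we have $\nu\le C|\zeta|^{\alpha-1}$, and both contributions are at most $CC_0$.

Finally, since $\mu=O(|\zeta|^\alpha)$, the first region contributes $O(|z|^\alpha)$ as $z\to0$. Dominated convergence applies to the second. ∎

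We also use the following form of the residue theorem. Suppose $\Phi$ has compact support and is continuous off a finite set. Suppose its distributional derivative $\bar\partial\Phi$ off that set is an integrable function. Stokes' theorem gives
$$\sum_t\operatorname{Res}_t\Phi=-\frac1\pi\iint\bar\partial\Phi,\qquad \operatorname{Res}_t\Phi:=\lim_{\epsilon\to0}\frac1{2\pi i}\oint_{|z-t|=\epsilon}\Phi\,dz,\tag{6}$$
whenever the limits exist.

## 3. Proof of Theorem 1

Let $R$ have its poles in $A$, with $\|R\|_K\le1$, and let $u=\sum_{a\in A}g(\cdot,a)$. The maximum principle gives $|R|\le e^u$ off $K$.

Since $D_\pm$ is simply connected, $e^{-u}=|b_\pm|$ there for a holomorphic function $b_\pm$. Points of the arc are regular for the Dirichlet problem, so $b_\pm$ is admissible. Normalize $b_\pm(0)=1$. The Cauchy–Riemann equations give $b_\pm'(0)=\pm iM_\pm$.

### 3.1. The kernels

Let $0<r\le r_0$ and $|\theta|\le1$. Define
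$$p_+=e^{i\theta}b_+e^{i\phi_+/r},\qquad p_-=b_-e^{i\phi_-/r},\qquad N_\pm=M_\pm+\frac1r,\qquad N=M+\frac1r .$$
Then $p_\pm'(0)/p_\pm(0)=\pm iN_\pm$. On $U_\pm$ we have $|Rp_\pm|\le1$ and $|p_\pm|\le e^{-c|y|/r}$. Along $U_0$, the derivative of $\arg p_+$ is positive and that of $\arg p_-$ is negative.

On $U_\pm$ put
$$\sigma(z)=p_\pm(z)\overline{p_\mp(z^*)},\qquad s=\sigma^{\pm1},\qquad G=\frac2{1+s},\qquad H=\frac{2p_\pm}{1+\sigma}.$$
Thus $G=2\sigma/(1+\sigma)$ on $U_-$. Off the arc we have $|\sigma|<1$ and
$$|G|,\ |RH|\le\frac2{|1+\sigma|}.\tag{7}$$
Near $U_0$ we have $H=pG$, where $p=p_+$ on $U_+$ and $p(z)=1/\overline{p_+(z^*)}$ on $U_-$.

The functions $p$ and $s$ are $C^1$ up to $U_0$ from each side. Their boundary values from the two sides agree, and equal $p_+$ and $p_+/p_-$ respectively. Their $\bar\partial$-derivatives vanish on $U_0$ by (3). Hence $p$ and $s$ are complex differentiable at every point of $U_0$. At $0$, direct differentiation gives $1\le|G(0)|=|H(0)|\le2$ and
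$$G'(0)=-\tfrac i2(N_++N_-)+O(N|\theta|),\qquad H'(0)=\tfrac i2(N_+-N_-)+O(N|\theta|).\tag{8}$$

Call $t\in U_0$ a *node* if $s(t)=-1$. The point $0$ is not a node. Since $\arg s$ has positive derivative along the arc, $\overline{Q_r}$ contains finitely many nodes. At each of them
$$s'(t)=-i|s'(t)|/T(t)\ne0,\tag{9}$$
where $T$ is the unit tangent. Away from the nodes, $G$ and $RH$ are continuous in $U$.

Put $\mu=\bar\partial\sigma/(1+\sigma)$. Since $Rp_\pm$ is holomorphic in $U_\pm$,
$$\bar\partial(RH)=-\mu RH,\qquad \bar\partial G=-\mu G+2\mu\mathbf 1_{U_-}.\tag{10}$$
By (4) and $|\sigma(z)|\le|p_\mp(z^*)|$,
$$|\mu|\le C\nu\,\frac{1-|\sigma|^2}{|1+\sigma|}\le 2C\nu.\tag{11}$$

Write $\sigma_0$ for $\sigma$ when $\theta=0$, so that $\sigma=e^{\pm i\theta}\sigma_0$ on $U_\pm$. For $|w_1|,|w_2|\le1$,
$$\operatorname{Re}(1-w_1w_2)\le2\operatorname{Re}(1-w_1)+2\operatorname{Re}(1-w_2).$$
This follows from $1-w_1w_2=(1-w_1)+(1-w_2)-(1-w_1)(1-w_2)$ and $|1-w_j|^2\le2\operatorname{Re}(1-w_j)$. Lemma 4, applied on both sides of the arc, now yields
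$$\iint_U\frac{\nu\operatorname{Re}(1-\sigma_0)}{|z|^2}\le CI(N).\tag{12}$$

### 3.2. The interpolation formula

Fix $\chi_1\in C_c^\infty(-1,1)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[-\frac12,\frac12]$. Put
$$\chi(z)=\Big(\chi_1(x/r)+\frac{iy}{r}\chi_1'(x/r)\Big)\chi_1(y/r).$$
This function is supported in $Q_r$, equals $1$ on $Q_{r/2}$, and is nonnegative on the arc. By (3),
$$|\bar\partial\chi|\le C\big(\omega(|y|)/r+|y|/r^2\big).$$
On $Q_r$ we have $|1+\sigma|\ge1-e^{-c|y|/r}\ge c'|y|/r$. Therefore
$$\iint\frac{|\bar\partial\chi|}{|1+\sigma||z|^2}\le\frac C{r^2}\iint_{Q_r}\Big(\nu+\frac1r\Big)\le\frac Cr.\tag{13}$$

Let $v\in W^{1,2}(Q_r)$ be continuous, with $|v|\le1$ and $v(0)=0$, and complex differentiable at $0$. We choose it below. Put
$$X=\frac1r+|v'(0)|+\iint_{Q_r}\Big(|\mu|+\frac{|\mu-\bar\partial v|}{|1+\sigma|}\Big)\frac1{|z|^2}.$$
For nodes $t\in Q_r$ put
$$m_t=\frac{2\chi(t)e^{v(t)}}{s'(t)\,t^2},\qquad \vartheta_t=|v(t)|+|\arg T(t)|+|\arg (t^2)|,$$
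using principal arguments.

**Lemma 6.** *If $X<\infty$ and all $\vartheta_t\le1$, then*
$$|R'(0)|\le N+C(X+N|\theta|)+\sum_t|m_t|\vartheta_t^2,\tag{14}$$
$$\sum_t|m_t|\le C(N+X),\qquad\sum_t|t|^2|m_t|\le Cr^2X.\tag{15}$$

*Proof.* Let $\Phi_1=\chi e^vRH$ and $\Phi_2=\chi e^vG$. By (7), (10) and (13),
$$\iint\frac{|\bar\partial\Phi_j|}{|z|^2}\le CX\qquad(j=1,2).$$
Apply (6) to $\Phi_1/z^2$, $\Phi_2/z^2$ and $\Phi_2$, and use (8). This gives
$$H(0)R'(0)+\tfrac i2(N_+-N_-)R(0)+\sum_t m_tp(t)R(t)=O(X+N|\theta|),\tag{16}$$
$$\sum_t m_t=\tfrac i2(N_++N_-)+O(X+N|\theta|),\qquad \sum_t t^2m_t=O(r^2X).\tag{17}$$
By (9), the nonzero numbers among $m_t/i$ and $t^2m_t/i$ have arguments of modulus at most $\vartheta_t\le1$. Taking imaginary parts in (17) proves (15). Since $1-\cos\vartheta\le\vartheta^2$, it also gives
$$\sum_t|m_t|\le\tfrac12(N_++N_-)+C(X+N|\theta|)+\sum_t|m_t|\vartheta_t^2.$$
Insert this in (16). We have $|pR|\le1$ on the arc, $|H(0)|\ge1$, and
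$$\tfrac12|N_+-N_-|+\tfrac12(N_++N_-)=N.$$
This proves (14). ∎

### 3.3. Proof of (a)

Take $v=0$. Given $0<\delta<1$, fix $r$ so small that $|\arg T(t)|+|\arg(t^2)|\le\delta$ for all $t\ne0$ on the arc in $Q_r$. This choice does not depend on $A$.

For $|w|<1$ we have
$$\frac1{2\delta}\int_{-\delta}^{\delta}\frac{1-|w|^2}{|1+e^{i\theta}w|^2}\,d\theta\le\frac8\delta\operatorname{Re}(1-w).\tag{18}$$
Indeed, if $\operatorname{Re}w\le0$, use that the integral over a full period is $2\pi$. If $\operatorname{Re}w>0$, then $|1+e^{i\theta}w|=|e^{-i\theta}+w|\ge\cos1>\frac12$, and $1-|w|^2\le2\operatorname{Re}(1-w)$.

By (11), the integrand in $X$ is at most $C\nu(1-|\sigma|^2)|1+\sigma|^{-2}|z|^{-2}$. By (18), (12) and Fubini's theorem, there is $\theta\in[-\delta,\delta]$ with
$$X\le1/r+CI(N)/\delta.$$
Lemma 6 gives
$$|R'(0)|\le(1+C\delta)N+C/r+CI(N)/\delta.$$
Since $I(N)=o(N)$, we have $I(N)\le\delta^2N+C_\delta$. As $N=M+1/r$ and $\delta$ is arbitrary, (a) follows. ∎

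### 3.4. Proof of (b)

Take $\theta=0$. For $|w|<1$,
$$\frac{1-|w|^2}{|1+w|}\le2\operatorname{Re}(1-w).$$
Indeed, the left side is always at most $2$, and it is at most $1-|w|^2$ when $\operatorname{Re}w\ge0$. Hence (11) and (12) give
$$\iint_U\frac{|\mu|}{|z|^2}\le CE(N).\tag{19}$$

For fixed $A$ and $r$, the first inequality in (4) gives $\mu=O(|y|^\alpha/|1+\sigma|)$ on $Q_r$. So $\mu=O(|z|^\alpha)$ near $0$, $\mu=O(|z-t|^{\alpha-1})$ near a node $t$, and $\mu$ is bounded elsewhere. In particular $\mu\in L^{2+\epsilon}(Q_r)$ for some $\epsilon>0$. The constants in these qualitative statements do not enter the estimates below.

Let $v$ be given by Lemma 5 for $\mu\mathbf 1_{Q_r}$. As the Cauchy transform of an $L^{2+\epsilon}$ function, up to a constant, $v$ is continuous and lies in $W^{1,2}(Q_r)$. Lemma 5, (11) and (19) give
$$|v(z)|\le C|z|E(1/|z|),\qquad X\le1/r+CE(N).$$
Also $|\arg T(t)|+|\arg(t^2)|\le C|t|^{\min(\alpha,1)}$, so
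$$\vartheta_t\le C|t|E(1/|t|).$$
The hypotheses of Lemma 6 therefore hold for all $r\le r_1$, where $r_1\le r_0$ is independent of $A$.

The function $E$ is nondecreasing and $E(\xi)/\xi$ is decreasing. Considering $|t|\le1/N$ and $|t|>1/N$ separately, we obtain $\vartheta_t\le CE(N)\max(1/N,|t|)$. By (15),
$$\sum_t|m_t|\vartheta_t^2\le CE(N)^2\Big(\frac{N+X}{N^2}+r^2X\Big).\tag{20}$$

Choose $r=r_1/E(M)$. Then $N=M+E(M)/r_1$, so $E(M)\le N\le C(1+M)$. It follows that $E(N)\le CE(M)$ and $X\le CE(M)$. The right side of (20) is then at most $CE(M)$, and (14) gives $|R'(0)|\le M+CE(M)$. ∎

## 4. Proof of Theorem 2

### 4.1. The function to be maximized

Normalize $\psi_\pm$ to map $\Omega_\pm$ onto $\{\pm\operatorname{Im}w>0\}$, with $\psi_\pm(z)=-1/z+O(1)$ at $0$. These maps continue meromorphically across $\Gamma$, and
$$\psi_\pm'(z)=z^{-2}+O(1)\ \text{ at }0,\qquad \psi_\pm'\,dz=\pi k_\pm|dz|\ \text{ on }\Gamma.\tag{21}$$
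So $\psi_+'/\psi_-'$ is holomorphic near $\Gamma$, equals $k_+/k_->0$ on $\Gamma$, and is $1+O(z^2)$ at $0$. Consequently $\ell_\pm=\log(k_\pm/k_\lambda)$ is $O(|z|^2)$, and the integrands defining $J_\pm$ are bounded.

Since $\psi_+-\psi_-$ is holomorphic near $\Gamma$,
$$\int_\Gamma(k_+-k_-)\,|dz|=\frac1\pi\int_\Gamma d(\psi_+-\psi_-)=0.$$

In this section put
$$N_\pm=M_\pm+J_\pm(\lambda),\qquad L(\lambda)=\lambda N_++(1-\lambda)N_-.$$
Thus $L$ is the expression maximized in (2). We have $J_\pm'=-\int_\Gamma k_\pm(k_+-k_-)k_\lambda^{-1}|dz|$, and hence $\lambda J_+'+(1-\lambda)J_-'=0$. It follows that
$$L'=N_+-N_-,\qquad L''=J''=-\int_\Gamma\frac{(k_+-k_-)^2}{k_\lambda}\,|dz|\le0.\tag{22}$$

Fix a maximizing $\lambda$. By (22),
$$\lambda>0\ \Rightarrow\ N_+\ge N_-,\qquad\lambda<1\ \Rightarrow\ N_-\ge N_+.\tag{23}$$
In particular, $L(\lambda)=\max(N_+,N_-)$.

### 4.2. Weights

Let $W_\pm$ be the zero-free holomorphic function in $\Omega_\pm$ with boundary modulus $k_\pm/k_\lambda$ and $W_\pm(0)=1$. The data $\ell_\pm$ continue holomorphically to a fixed neighbourhood of $\Gamma$, with bounds uniform in $\lambda$. Solving the Dirichlet problem by Fourier series on the disc shows that $W_\pm$ and $1/W_\pm$ are holomorphic and uniformly bounded in a fixed neighbourhood of $\overline{\Omega_\pm}$.

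The tangential derivative of $\log|W_\pm|$ at $0$ is zero. For the normal derivative, regard $\ell_\pm$ as an integrable function of $\xi=\psi_\pm\in\mathbb R$. With $w=\psi_\pm(\pm i\epsilon)=\pm i/\epsilon+O(1)$, the Poisson formula and dominated convergence give
$$\frac{\log|W_\pm(\pm i\epsilon)|}{\epsilon}=\frac1\pi\int\ell_\pm\frac{|\operatorname{Im}w|}{\epsilon|\xi-w|^2}\,d\xi\ \longrightarrow\ \frac1\pi\int\ell_\pm\,d\xi=J_\pm(\lambda).$$
Hence $W_\pm'(0)=\mp iJ_\pm(\lambda)$.

For $a\in Z\cap\Omega_\pm$, let $b_a$ map $\Omega_\pm$ conformally onto the unit disc, with $b_a(a)=0$ and $b_a(0)=1$. These maps are a fixed Riemann map composed with a compact family of disc automorphisms. So $|b_a'(0)|\asymp1$, and all $b_a$ are holomorphic and zero-free in a fixed thin annular neighbourhood $V$ of $\Gamma$, disjoint from $Z$. With $d=\operatorname{dist}(z,\Gamma)$,
$$\log|b_a|\le-cd\ \text{ in }V\cap\Omega_\pm,\qquad\log|b_a|\ge cd\ \text{ in }V\cap\Omega_\mp.\tag{24}$$

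Put
$$P_\pm=\frac1{W_\pm}\prod_{a\in A\cap\Omega_\pm}b_a,\qquad s=\frac{P_+\psi_+'}{P_-\psi_-'}.$$
Then
$$P_\pm(0)=s(0)=1,\qquad P_\pm'(0)=\pm iN_\pm,\qquad s'(0)=i(N_++N_-).$$
On $\Gamma$ we have $|P_\pm\psi_\pm'|=\pi k_\lambda$, so $|s|=1$. By (24),
$$\mp\log|s|\ge(cn-C)d\quad\text{in }V\cap\Omega_\pm.\tag{25}$$
For large $n$, all zeros $t$ of $1+s$ in $V$ therefore lie on $\Gamma$ and satisfy (9).

Fix smooth Jordan curves $\Gamma_\pm\subset V\cap\Omega_\pm$, homotopic to $\Gamma$ in $V$. By (25), $|s|^{\pm1}\le Cq^n$ on $\Gamma_\pm$. Here and below, $q<1$ may be increased finitely many times.

### 4.3. Upper bound

Let $R$ have its poles in $A$, with $\|R\|_\Gamma\le1$. Then $RP_\pm$ is holomorphic and bounded by $C$ in $\Omega_\pm$. Define
$$H=\frac{2P_+\psi_+'}{1+s}=\frac{2P_-\psi_-'}{1+1/s},\qquad G=\frac{2\psi_\lambda'}{1+s},\qquad \psi_\lambda=\lambda\psi_++(1-\lambda)\psi_-.$$

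On $\Gamma_\pm$ we have $RH=2RP_\pm\psi_\pm'+O(q^n)$. The differential $RP_\pm\,d\psi_\pm$ is holomorphic in the simply connected domain $\Omega_\pm$, including at infinity if that point belongs to it. Its integral over $\Gamma_\pm$ is therefore zero.

Similarly, $G=2\psi_\lambda'+O(q^n)$ on $\Gamma_+$, $G=O(q^n)$ on $\Gamma_-$, and $\int_{\Gamma_+}d\psi_\lambda=0$. Hence for each of $RH$ and $G$, the residues between $\Gamma_+$ and $\Gamma_-$ sum to $O(q^n)$.

At a zero $t$ of $1+s$ put $m_t=2\pi k_\lambda(t)/|s'(t)|>0$. By (9) and (21),
$$\operatorname{Res}_tG=im_t,\qquad |\operatorname{Res}_t(RH)|\le m_t,$$
$$\operatorname{Res}_0G=-\tfrac i2(N_++N_-),\qquad \operatorname{Res}_0(RH)=R'(0)+\tfrac i2(N_+-N_-)R(0).$$
The residues of $G$ give $\sum m_t=\frac12(N_++N_-)+O(q^n)$. Those of $RH$ then give
$$|R'(0)|\le\tfrac12|N_+-N_-|+\tfrac12(N_++N_-)+Cq^n=L(\lambda)+Cq^n.$$

### 4.4. Lower bound

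The function $F=\lambda/P_+-(1-\lambda)/P_-$ satisfies
$$|F|\le\frac{\lambda k_++(1-\lambda)k_-}{k_\lambda}=1\ \text{ on }\Gamma,\qquad F'(0)=-iL(\lambda).$$
We approximate it by a rational function with poles in $A$.

Suppose $\lambda>0$. By (23), $M_+\ge M_--C$. Since $|b_a'(0)|\asymp1$, at least $cn$ points of $A$ lie in $\Omega_+$ when $n$ is large. By (24), $|1/P_+|\le Cq^n$ on $\Gamma_-$. Put
$$e_+(z)=\frac1{2\pi i}\int_{\Gamma_-}\frac{d\zeta}{P_+(\zeta)(\zeta-z)}.$$
Define $R_+=1/P_+-e_+$ to the left of $\Gamma_-$ and $R_+=-e_+$ to its right. By the jump formula, $R_+$ is meromorphic on the sphere, with poles in $A\cap\Omega_+$. In a fixed neighbourhood of $\Gamma$ we have $R_+-1/P_+=O(q^n)$.

If $\lambda<1$, construct $R_-$ symmetrically. Let $R=\lambda R_+-(1-\lambda)R_-$, omitting a term whose coefficient is zero. Its poles belong to $A$, and
$$\|R\|_\Gamma\le1+Cq^n,\qquad |R'(0)|\ge L(\lambda)-Cq^n.$$
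Since $L(\lambda)=O(n)$, this proves (2).

### 4.5. The two special cases

We have $J_+(1)=J_-(0)=0$. The conditions in (a) therefore say that $L'(1)\ge0$ or $L'(0)\le0$. By concavity the maximum is then attained at an endpoint, and it equals $M$.

The formula in (b) is immediate from (2). We have $J(0)=J(1)=0$, so (22) gives $\max J>0$ unless $k_+\equiv k_-$. In that case $\psi_+-\psi_-$ is a real constant. After subtracting it, the two maps join to a meromorphic function on the sphere with one simple pole. This is a Möbius map, so $\Gamma$ is a circle. ∎

## 5. Proof of Theorem 3

### Part (a)

The upper bound follows from Theorem 1. For the lower bound we may assume $\alpha<1$. It suffices to show that every sequence of multisets with $M\to\infty$ has a subsequence on which $\mathcal B(A)\ge(1-o(1))M$. By symmetry assume $M=M_+$.

In Section 2 take $D_\pm=\Omega_\pm$, the two complementary domains, and write $\phi=\phi_+$. Since $\gamma$ is now periodic, the reflection $z^*$ and the estimates (4) and (5) are available in a collar of the whole curve $\Gamma$.

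Let $w_j$ be the images under $\phi$ of the points of $A\cap\Omega_+$. Let $S$ be the Blaschke product of the upper half-plane with these zeros and $S(0)=1$. Then
$$|S'(0)|=M=\sum_j\frac{2\operatorname{Im}w_j}{|w_j|^2}.$$
Put $\rho=M^{-1/2}$. Along a subsequence we construct functions $f$, rational in $\phi$ and holomorphic in $\Omega_+$, with the following properties:

1. $|f|\le1+o(1)$ and $|f'(0)|\ge M-O(1/\rho)$.
2. $f$ tends locally uniformly in $\Omega_+$ to a constant $c_0\in\{0,1\}$.
3. $\bar f|_\Gamma$ extends to a meromorphic function $F$ in $\Omega_+$ with poles in $A$.
4. $\iint_{U_+}|y|^\alpha|f'|/|z|^2=o(M)$.

*Case 1: $S(i\rho)\to0$ along a subsequence.* Take
$$f=i\rho\,\frac{S(\phi)-S(i\rho)}{i\rho-\phi},\qquad F=i\rho\,\frac{1/S(\phi)-\overline{S(i\rho)}}{i\rho+\phi}.$$
Properties 1–3 follow directly from these formulas and the maximum principle, with $c_0=0$.

Where $|\phi|\le\rho/2$, we have $|f'|\le C(|(S\circ\phi)'|+1/\rho)$. By Schwarz–Pick and Lemma 4, this region contributes $O(M^{1-\alpha}+1/\rho)$ to the integral in property 4. Elsewhere use $|y|^\alpha|f'|\le C\nu$. By (5), the contribution is $O(\rho^{\alpha-1})$. Both are $o(M)$.

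*Case 2: $|S(i\rho)|$ is bounded away from $0$.* Then
$$\sum_j\frac{2\rho\operatorname{Im}w_j}{(\rho+|w_j|)^2}\le\frac12\sum_j\Big(1-\Big|\frac{i\rho-w_j}{i\rho-\bar w_j}\Big|^2\Big)\le-\log|S(i\rho)|=O(1).$$
So the zeros with $|w_j|>\rho$ contribute $O(1/\rho)$ to $M$, and $\sum_{|w_j|\le\rho}\operatorname{Im}w_j=O(\rho)$. Take
$$f=\prod_{|w_j|\le\rho}\frac{\phi-w_j}{\phi-\bar w_j},\qquad F=1/f.$$
Then $|f-1|=O(\rho/\operatorname{Im}\phi)$, so properties 1–3 hold with $c_0=1$. Property 4 follows from Schwarz–Pick and Lemma 4, applied to $f/f(0)$.

In either case, extend $F$ to $\Omega_-$ by
$$F(z)=c_0+\chi(z)\big(\overline{f(z^*)}-c_0\big),$$
where $\chi$ is now a fixed smooth cutoff, supported in the collar and equal to $1$ near $\Gamma$. The extension is continuous across $\Gamma$. Put
$$h=\mathbf 1_{\Omega_-}\bar\partial F,\qquad \mathcal Ch(z)=\frac1\pi\iint\frac{h(\zeta)}{z-\zeta}.$$
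By Weyl's lemma, $R=F-\mathcal Ch$ is rational, with poles in $A$.

By (4), $|h|\le C\nu$, and property 2 gives $h\to0$ almost everywhere. Hence $\|h\|_{L^1}\to0$. By (5), for every $\delta>0$,
$$\|\mathcal Ch\|_\Gamma\le C\delta^\alpha+\|h\|_{L^1}/\delta.$$
So $\|R\|_\Gamma\le1+o(1)$.

Near $0$ we have $|h(z)|\le C|y|^\alpha|f'(z^*)|$. The derivative formula in Lemma 5 and property 4 give $(\mathcal Ch)'(0)=o(M)$. Since $|F'(0)|=|f'(0)|$, we conclude that $|R'(0)|\ge(1-o(1))M$. ∎

### Part (b)

Here we drop the normalization of the tangent direction. Let $D=\{|\zeta-\ell|<\ell\}$ and $\varphi(\zeta)=\zeta-\zeta^{1+\alpha}$, with $\ell>0$ so small that $|\varphi'-1|\le\frac12$ on $\overline D$. Then $\Gamma=\varphi(\partial D)$ is a $C^{1+\alpha}$ Jordan curve through $z_0=0$.

For small $\epsilon>0$ let $A=\{a\}$, where $a=\varphi(\epsilon)=\epsilon-\epsilon^{1+\alpha}$. Conformal invariance gives $M=2/\epsilon-1/\ell$. Put
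$$\beta=\sin\frac{\pi\alpha}2<1,\qquad b=a+2\alpha\beta\epsilon^{1+\alpha},\qquad R(z)=\frac{z+b}{z-a}.$$
Then
$$|R'(0)|=\frac{a+b}{a^2}=\frac2\epsilon\Big(1+(1+\alpha\beta+o(1))\epsilon^\alpha\Big).$$

For $z=\varphi(\zeta)$ with $\zeta\in\partial D$, we have $\operatorname{Re}z=\beta|\zeta|^{1+\alpha}+O(|\zeta|^2)$ and $|z-a|^2\asymp|\zeta|^2+\epsilon^2$. Write $|\zeta|=\epsilon\xi$. The quantity
$$\frac{|R(z)|^2-1}{\epsilon^\alpha}=\frac{(a+b)(2\operatorname{Re}z+b-a)}{\epsilon^\alpha|z-a|^2}$$
is $O((1+\xi)^{\alpha-1})$, uniformly in $\epsilon$. As $\epsilon\to0$ it converges, uniformly for bounded $\xi$, to
$$4\beta\,\frac{\xi^{1+\alpha}+\alpha}{1+\xi^2}\le2\beta(1+\alpha).$$
The last inequality follows from $\xi^{1+\alpha}\le\frac{1+\alpha}2\xi^2+\frac{1-\alpha}2$. Hence
$$\|R\|_\Gamma\le1+(\beta(1+\alpha)+o(1))\epsilon^\alpha.$$
For small $\epsilon$ we obtain
$$\mathcal B(A)\ge\frac2\epsilon\Big(1+(1-\beta+o(1))\epsilon^\alpha\Big)\ge M+cM^{1-\alpha}.\qquad∎$$
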